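# Complex geodesics and integrability in almost complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if any two points of a strongly pseudoconvex domain in an almost complex manifold lie on a complex geodesic, then the almost complex structure is integrable. The result holds in every dimension and assumes no regularity of the geodesics or of the Kobayashi metric. In particular, Lempert's theorem holds for a small almost complex deformation of a strongly convex domain if and only if the deformation is integrable.

## Introduction

Lempert [Le] discovered that the extremal discs of a strongly convex domain in $\mathbb C^n$ are *geodesics*: a disc which is extremal for one pair of its points is extremal for all of them. This fact links the Kobayashi metric with the pluricomplex Green function, and it underlies most applications of stationary discs.

Much work has gone into an almost complex version of this theory. Starting from Tumanov's definition [Tu], Coupet, Gaussier and Sukhov [CGS] constructed stationary discs and Riemann maps for small deformations of the ball. Spiro and Sukhov [SS] constructed small stationary discs near the boundary of every strongly pseudoconvex domain, and Patrizio and Spiro [PS1] studied foliations by such discs. Gaussier and Joo [GJ] found the Euler–Lagrange equation of the extremal problem and showed that stationary discs need not be extremal; see also [Ku]. On the other hand, Patrizio and Spiro [PS2] exhibited large classes of non-integrable structures for which the stationary discs through one fixed center are extremal and determine a Green function.

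These results leave open whether some non-integrable structure supports Lempert's theory at all centers. We show that none does.

Let $p$ be the Poincaré distance of the unit disc $\mathbb D$. The *Lempert function* of a domain $D\subset (M,J)$ is
$$\ell(x,y)=\inf\{p(a,b):\ f:\mathbb D\to D\ \text{is $J$-holomorphic},\ f(a)=x,\ f(b)=y\}.$$
We call a $J$-holomorphic disc $f$ *geodesic* if $\ell(f(a),f(b))=p(a,b)$ for all $a,b\in\mathbb D$. The Kobayashi distance does not exceed $\ell$, so every disc which is isometric for the Kobayashi distance is geodesic.

**Theorem 0.1.** *Let $D$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain in a smooth almost complex manifold $(M,J)$ of real dimension $2n\ge4$. If any two points of $D$ lie on a geodesic disc, then $J$ is integrable on $D$.*

The obstruction is already visible on a single disc. In the next statement $N$ is the Nijenhuis tensor, $\nabla$ is the canonical connection of a Hermitian metric, and $\vartheta=d\rho-i\,d\rho\circ J$ for a defining function $\rho$ (see §1). An *entire curve* is a nonconstant $J$-holomorphic map defined on $\mathbb C$.

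**Theorem 0.2.** *Let $D$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain without entire curves. Every geodesic disc $f$ extends continuously to $\overline{\mathbb D}$, with $f(\partial\mathbb D)\subset\partial D$. There is a field $\alpha$ of complex linear forms along $f$, continuous on $\overline{\mathbb D}$ and smooth in $\mathbb D$, such that:*

- *(a) $\overline\nabla\alpha=0$ and $\alpha(f')=1$;*
- *(b) $\alpha=\zeta\mu\,\vartheta$ on $\partial\mathbb D$, for a positive function $\mu$;*
- *(c) $\alpha(N(f',\cdot))=0$.*

By Bertrand's description of the canonical lift of $J$ to $T^*M$ [Be], conditions (a) and (b) imply that $f$ is stationary in the sense of [CGS, SS]. Condition (c) is an additional pointwise equation, which makes the problem overdetermined.

Let $G_D(x,\cdot)$ be the Green function, that is, the supremum of the negative plurisubharmonic functions which are at most $\log\operatorname{dist}(x,\cdot)+O(1)$ near $x$.

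**Corollary 0.3.**

1. *Let $D$ be as in Theorem 0.2, and suppose that $J$ is not integrable on $D$. Then $\log\tanh\ell(x,\cdot)$ fails to be plurisubharmonic for some $x$. In particular, $G_D\ne\log\tanh\ell$.*
2. *Let $D\subset\mathbb C^n$ be bounded, smooth and strongly convex, and let $J$ be sufficiently close to $J_{\rm st}$ in $C^\infty(\overline D)$. The following are equivalent: $J$ is integrable on $D$; any two points lie on a complex geodesic of the Kobayashi distance; $G_D=\log\tanh\ell$.*
3. *For even $n$, there is an open set of structures on the closed unit ball of $\mathbb C^n$, with $J_{\rm st}$ in its closure, for which there is no geodesic disc at all.*

We do not decide whether the triangle inequality for $\ell$ alone, without geodesic discs, forces integrability.

The proof has two parts. First, a variational argument for discs which are only Hölder continuous gives Theorem 0.2. Condition (c) then implies that $N$ is totally skew-symmetric for a Lipschitz Hermitian metric built from the Kobayashi metric. For $n=2$ this already gives $N=0$. For $n\ge3$ it does not, as the nearly Kähler sphere $S^6$ shows. In the second part we use scaling to prove that $N$ vanishes to infinite order on $\partial D$, and a Carleman estimate to carry this vanishing inside along the geodesics.

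The paper is organized as follows. §1 contains preliminary material. In §2 we estimate the invariant metrics by means of the osculating pairs of [SS]. Theorem 0.2 is proved in §3, and Theorem 0.1 and Corollary 0.3 in §4.

We write $\zeta=\zeta_1+i\zeta_2$, $f'=\partial f/\partial\zeta_1$, $\delta=1-|\zeta|$ and $\lambda=(1-|\zeta|^2)^{-1}$. The Laplacian is denoted by $\Delta$.

## 1. Preliminaries

### 1.1. The Nijenhuis tensor

We regard $TM$ as a complex vector bundle, with $iv=Jv$. For all connections with $\nabla J=0$, the part of the torsion which is antilinear in both arguments is the same tensor $N$. It is a nonzero constant multiple of the Nijenhuis tensor, so $J$ is integrable if and only if $N=0$.

Every Hermitian metric has a *canonical connection*: the unique Hermitian connection whose torsion differs from $N$ by a complex bilinear tensor [Ga]. We fix a Hermitian metric $|\cdot|$ on $M$, with canonical connection $\nabla$. Put $\overline\nabla_v=\frac12(\nabla_v+i\nabla_{iv})$ and, along a disc, $\overline\nabla=\frac12(\nabla_1+i\nabla_2)$.

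The linearization of $\partial_1f+i\partial_2f=0$ at a $J$-holomorphic disc $f$ is
$$LX:=\overline\nabla X+N(X,f')=0.\tag{1.1}$$
Its solutions are called *Jacobi fields*. Since the torsion vanishes on the pair $(f',if')$, we also have
$$\nabla_1\partial_1f+\nabla_2\partial_2f=0.\tag{1.2}$$

In a chart, put $\bar\partial_v=\frac12(\partial_v+J\partial_{Jv})$, and let $\mathfrak S$ denote the cyclic sum over $v_0,v_1,v_2$. Then
$$|\mathfrak S\,(\bar\partial_{v_0}N)(v_1,v_2)|\le C\,|dJ|\,|N|\,|v_0||v_1||v_2|,\tag{1.3}$$
where $C$ depends only on a bound for $J$. To see this, use the connection $d-\frac12J\,dJ$, which preserves $J$ and has Christoffel symbols $O(|dJ|)$. Evaluate its first Bianchi identity on three vectors of type $(0,1)$ and take the $(1,0)$ part. The curvature terms disappear, and each term quadratic in the torsion contains a factor $N$.

**Lemma 1.1.** *If $S(v_0;v_1,v_2,v_3)$ is real multilinear and alternating in its last three arguments, then $|S|\le C|\mathfrak SS|$.*

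*Proof.* It suffices to show that $\mathfrak SS=0$ implies $S=0$. The expression $\mathfrak SS(v_0;v_1,v_2,v_3)-S(v_3;v_0,v_1,v_2)$ is alternating in all four arguments. If $\mathfrak SS=0$, then $S$ itself is alternating, and $0=\mathfrak SS=3S$. $\square$

### 1.2. Linear Cauchy–Riemann operators

Let $s$ be a compactly supported section of a Hermitian bundle over $\mathbb D$, endowed with a unitary connection of curvature $\Theta$. For a smooth real function $\varphi$, integration by parts gives the classical inequality
$$\int|\overline\nabla s|^2e^\varphi\ \ge\ \int\left(\tfrac14\Delta\varphi-|\Theta|\right)|s|^2e^\varphi .\tag{1.4}$$

We use the spaces of $\mathbb C^n$-valued functions
$$\mathcal E=L^4(\mathbb D,\delta^{3/2}dA),\qquad \mathcal X=\{\xi\in C(\overline{\mathbb D}):d\xi\in\mathcal E\}.$$
Functions of size $O(\delta^{-1/2})$ belong to $\mathcal E$. The measure $dm=\delta^{-1/2}dA$ gives mass $O(r^{3/2})$ to discs of radius $r$, so
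$$\sup_z\int|z-w|^{-4/3}dm(w)<\infty.\tag{1.5}$$
Hölder's inequality and Morrey's lemma give $\mathcal X\subset C^{1/8}(\overline{\mathbb D})$. The Cauchy–Green transform $T$ is bounded from $\mathcal E$ to $\mathcal X$. This follows from (1.5) and from the boundedness of singular integrals for the $A_4$ weight $\min(1,|\delta|)^{3/2}$ [St, Ch. V].

The following is a weighted version of results of Sukhov and Tumanov [ST].

**Lemma 1.2.** *Let $L=\bar\partial+B$, where $B$ is a measurable field of real linear maps with $|B|\le C\delta^{-1/2}$.*

1. *The operator $L:\mathcal X\to\mathcal E$ has a bounded right inverse $\mathcal R$.*
2. *The values of an element of $\ker L$ can be prescribed at finitely many points of $\overline{\mathbb D}$. If $B$ is smooth in $\mathbb D$, the derivative $\partial\xi$ can be prescribed as well at those points which are interior.*

*Proof.* (1) The operator $LT=I+BT$ is a compact perturbation of the identity. Hence it suffices to show that the range of $L$ is dense.

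Let $\beta\in\mathcal E^*$ annihilate the range. Then $\beta\in L^1(m)$, and its extension by zero satisfies $\bar\partial\beta=B'\beta$ in $\mathbb C$, with $|B'|=|B|$. Thus $\beta=T(B'\beta)$. By (1.5) and Young's inequality, $TB'$ maps $L^r(m)$ to $L^{r'}(m)$ when $1/r'=1/r-1/4$. Four iterations show that $\beta$ is bounded. The growth bound for $m$ then gives $\beta\in C^{1/2}(\mathbb C)$, so $|\beta|\le C\delta^{1/2}$. It follows that $\bar\partial\beta$ is bounded and $\beta\in W^{1,2}_0(\mathbb D)$.

Apply (1.4) with the bounded weight $\varphi=-\tau(1-|\zeta|^2)^{1/2}$, which satisfies $\Delta\varphi\ge\tau/(2\delta)$. Since $|\bar\partial\beta|^2\le C|\beta|^2/\delta$, a large $\tau$ gives $\beta=0$.

(2) Let $V$ be a small disc centered at $a\in\overline{\mathbb D}$. The equation
$$\xi+T(1_VB\xi)-T(1_VB\xi)(a)=w$$
is solved by contraction in $C(\overline{\mathbb D})$. It gives a local solution with value $w$ at $a$. For a polynomial $P\ne0$, the operator $P^{-1}LP$ satisfies the same hypothesis as $L$. Taking $P=\zeta-a$, we get local solutions with $\xi(a)=0$ and prescribed $\partial\xi(a)$.

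Cut off these local solutions and add them. This gives $\xi_0$ with the required data and with $L\xi_0=0$ near the given points. Let $P$ have double zeros exactly at those points, and solve $(P^{-1}LP)\xi_1=-P^{-1}L\xi_0$ by (1). Then $\xi_0+P\xi_1$ is the required solution. $\square$

### 1.3. Deformations of discs

Let $f:\overline{\mathbb D}\to M$ be continuous and $J$-holomorphic in $\mathbb D$, with $|f'|\le C\delta^{-1/2}$. Then $f$ is of class $C^{1/2}$, and interior estimates show that its second derivatives are $O(\delta^{-3/2})$.

Take a unitary frame along a smooth map uniformly close to $f$, and transport it to $f$ along short geodesics. The resulting frame is a smooth function of $(\zeta,f(\zeta))$. In this frame (1.1) reads $L=\bar\partial+B$, with
$$|B|\le C(1+|f'|),\qquad |dB|\le C\delta^{-3/2}.\tag{1.6}$$
We denote by $\mathcal J$ the space of Jacobi fields which belong to $\mathcal X$.

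The nonlinear Cauchy–Riemann operator, applied to $\exp_f\xi$ and transported back to $f$, is affine in $d\xi$. The coefficient of $d\xi$ is bounded and the remaining term is $O(\delta^{-1/2})$, and the same holds for their derivatives in $\xi$. So this operator is a smooth map from a neighborhood of $0\in\mathcal X$ to $\mathcal E$.

By Lemma 1.2, the $J$-holomorphic discs near $f$ form a Banach manifold with tangent space $\mathcal J$. By interior elliptic regularity [MS, App. B], their jets at interior points depend smoothly on the disc and on the point. The map which assigns to a disc its 1-jets at finitely many interior points is a submersion. The implicit function theorem also allows small changes of $J$.

The Kobayashi–Royden metric of $D$ is
$$F(x,v)=\inf\{1/r:\ r>0,\ f:\mathbb D\to D\ \text{is $J$-holomorphic},\ f(0)=x,\ f'(0)=rv\}.$$
Applying the above to relatively compact discs shows that $F$ and $\ell$ are upper semicontinuous.

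## 2. Osculating pairs and estimates of the invariant metrics

From now on $D$ is relatively compact, smoothly bounded and strongly pseudoconvex, and $\Gamma=\partial D$. Choose a defining function $\rho$, negative in $D$, which is plurisubharmonic near $\overline D$ and strictly plurisubharmonic outside a compact set $D_0\subset D$. To obtain it, take a defining function which is strictly plurisubharmonic near $\Gamma$ and compose it with a convex function that makes it constant away from $\Gamma$.

The form $\vartheta=d\rho-i\,d\rho\circ J$ is complex linear. We put
$$\|v\|^2=\frac{|v|^2}{|\rho|}+\frac{|\vartheta(v)|^2}{\rho^2}.$$
This Hermitian metric is complete on $D$, since $|d\log|\rho|(v)|\le\|v\|$.

We recall the standard form of [SS, §2]. Each $q\in\Gamma$ is the origin of coordinates $z=(z',z^n)$ with the following property. If $\phi_t(z)=(tz',t^2z^n)$, then, as $t\to0$, in $C^\infty_{\rm loc}$,
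$$t^{-2}\rho\circ\phi_t\to\rho^0=|z'|^2-2\operatorname{Re}z^n,$$
$$J_t:=\phi_t^*J\to J^0=J_{\rm st}+\Big(A_{\bar j\bar k}\,\bar z^k\,\frac{\partial}{\partial z^n}\otimes d\bar z^j+\text{c.c.}\Big).$$
Here $j,k<n$, and $A$ is a constant skew-symmetric matrix. These coordinates come from ordinary charts by linear and quadratic changes with bounded coefficients, so the convergence is uniform in $q$.

Let $\Omega=\{\rho^0<0\}$. The metrics $\phi_t^*\|\cdot\|$ converge smoothly on $\Omega$ to a metric of the form
$$Q(v')/|\rho^0|+|\vartheta^0(v)|^2/(\rho^0)^2,$$
with $Q$ positive definite. This limit is complete: along a curve of bounded length one bounds successively $\log|\rho^0|$, $z'$ and $z^n$.

For $x$ near $\Gamma$, let $q$ be the nearest boundary point and $t=|\rho(x)|^{1/2}$. Then $\phi_t^{-1}(x)$ stays in a fixed compact subset of $\Omega$. Restricting $\phi_t$ to a ball of fixed radius around this point gives a chart centered at $x$. For $x$ away from $\Gamma$ we use ordinary charts. We call all of these *good charts*. In them, $J$ and $\|\cdot\|$ are bounded with all derivatives, and $\|\cdot\|$ is uniformly equivalent to the Euclidean metric.

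The next lemma is essentially known [GS, IR]. We include a proof of the form that we need.

**Lemma 2.1.** *Suppose that $D$ contains no entire curve. Then:*

1. *$c\|v\|\le F(x,v)\le C\|v\|$. In particular, $\|f'\|\le C\lambda$ for every disc in $D$, and the discs with center in a compact set form a compact family.*
2. *$F$ is continuous.*
3. *If $A=0$ at $q$, then $\phi_t^*F$ converges locally uniformly to the Kobayashi metric of $(\Omega,J_{\rm st})$.*

*Proof.* The upper bound follows from the existence of small discs in good charts. If the lower bound fails, Brody's reparametrization gives $J$-holomorphic maps $h_j$ on discs exhausting $\mathbb C$, with $\|h_j'(0)\|=1$ and $\|h_j'\|\le2$. By completeness, a subsequence converges to an entire curve in $D$ or, after scaling, in some $(\Omega,J^0)$.

Consider a $J^0$-holomorphic map $h:\mathbb C\to\Omega$. Its first $n-1$ components are holomorphic, and $\bar\partial h^n$ is a constant multiple of $A_{\bar j\bar k}\overline{h^k}\,\overline{\partial h^j}$. Hence $h^n$ is harmonic. The positive function $\operatorname{Re}h^n$ is therefore constant. Then the first $n-1$ components are bounded, hence constant, and so is $h^n$. This proves (1).

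In (2) and (3), the lower semicontinuity follows from the bound on derivatives and completeness. The upper semicontinuity follows by deforming relatively compact discs as in §1.3. $\square$

For domains in $\mathbb C^n$, estimates of the following kind are proved in [NPT]. The approximation along an arc in the proof is in the spirit of [Ch].

**Lemma 2.2.** *For every compact $K\subset D$ there is $C_K$ such that*
$$\ell(x,y)\le C_K-\tfrac12\log|\rho(y)|,\qquad x\in K,\ y\in D.$$

*Proof.* It suffices to work near a fixed pair $(x_0,y_0)\in D\times\overline D$. Choose a smooth curve $\gamma$ with $\gamma(0)=x_0$, $\gamma(1)=y_0$ and $\gamma([0,1))\subset D$. If $y_0\in\Gamma$, require $(\rho\circ\gamma)'(1)>0$.

Extend $\gamma$ to a smooth map $h:2\overline{\mathbb D}\to M$ whose Cauchy–Riemann error $E$ vanishes on the real axis. Let $\chi_\varepsilon=\chi(\zeta_2/\varepsilon)$, where $\chi$ is a cutoff equal to $1$ near $0$. Then $\chi_\varepsilon E\to0$ in $C^{1/2}$. The linearized operator at $h$ is of the type considered in Lemma 1.2. So the implicit function theorem gives maps with error $(1-\chi_\varepsilon)E$ and with the same values as $h$ at $0$ and $1$. By Schauder estimates they tend to $h$ in $C^1_{\rm loc}$. We may therefore assume that $h$ is $J$-holomorphic near $[0,1]$.

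By §1.3 there are $J$-holomorphic maps $h_{x,y}$ on a fixed simply connected neighborhood of $[0,1]$, depending smoothly on $(x,y)$, with $h_{x,y}(0)=x$ and $h_{x,y}(1)=y$. For $y\in D$, let $V$ be the component of $\{\rho\circ h_{x,y}<0\}$ which contains $[0,1]$. It is simply connected by the maximum principle. Hence $\ell(x,y)$ is at most the Poincaré distance from $0$ to $1$ in $V$.

If $y_0\in D$, this distance is bounded. If $y_0\in\Gamma$, then near $1$ the boundary of $V$ is a curve of bounded curvature, at distance comparable to $|\rho(y)|$ from $1$. Inscribe a disc of fixed small radius, tangent at the point of this curve nearest to $1$. Its center is at bounded Poincaré distance from $0$, and at distance at most $C-\frac12\log|\rho(y)|$ from $1$. $\square$

## 3. The equations for geodesic discs

In this section $D$ contains no entire curve, $f$ is a geodesic disc, and $u=-\rho\circ f$. The function $u$ is positive and superharmonic. We put
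$$G(\zeta,w)=\log\left|\frac{1-\bar w\zeta}{\zeta-w}\right|,\qquad d\nu=-\frac{\Delta u}{2\pi}\,dA.$$

### 3.1. Boundary behavior

**Lemma 3.1.** *With constants $c,C$ independent of $f$:*

1. *$F(f,f')=\lambda$;*
2. *$c\,u(0)\,\delta\le u\le C_f\,\delta$ and $|f'|\le C_f\,\delta^{-1/2}$;*
3. *$U(\zeta):=\int G(\zeta,w)|f'(w)|^2dA(w)\le C\,u(\zeta)$.*

*In particular, $f\in C^{1/2}(\overline{\mathbb D})$, $f(\partial\mathbb D)\subset\Gamma$, and $u=\int G(\cdot,w)\,d\nu(w)$.*

*Proof.* By Möbius invariance it suffices to prove (1) and (3) at $0$.

(1) Suppose that $F(f(0),f'(0))<1$. By §1.3 there are $R>1$ and a smooth family of discs $h_v$ in $D$, for $v$ near $Rf'(0)$, with $h_v(0)=f(0)$ and $h_v'(0)=v$. In coordinates, divide the equation $h_v(s/R)=f(s)$ by $s$. At $s=0$ it has the nondegenerate solution $v=Rf'(0)$, so it is solvable for small $s>0$. This gives $\ell(f(0),f(s))<p(0,s)$, a contradiction.

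(2) We have $|d\log u|\le C\lambda$, so $u$ is comparable to $u(0)$ on $\frac12\overline{\mathbb D}$. Comparison with $\log(1/|\zeta|)$ gives the lower bound. The upper bound follows from Lemma 2.2 and $\ell(f(0),f(\zeta))=p(0,\zeta)$. Finally, $|f'|\le u^{1/2}\|f'\|\le C_f\delta^{-1/2}$.

(3) Outside $f^{-1}(D_0)$ we have $|f'|^2dA\le C\,d\nu$, so this part of $U(0)$ is at most $Cu(0)$. Suppose that $a\in f^{-1}(D_0)$. Since $\ell$ is bounded on $D_0\times D_0$, the set $f^{-1}(D_0)$ lies in a Poincaré ball of fixed radius around $a$. As $|f'|\le C\lambda$, it contributes at most $C\delta(a)$ to $U(0)$. The lower bound in (2), applied to the disc recentered at $a$, gives $\delta(a)\le Cu(0)$. $\square$

Until Lemma 3.4, constants denoted by $C$ may depend on $f$. For $\eta\in\partial\mathbb D$ define
$$\kappa(\eta)=\int\frac{1-|w|^2}{|\eta-w|^2}\,d\nu(w).$$
The integrand is the limit of $G(r\eta,w)/(1-r)$ as $r\to1$. Fatou's lemma and Lemma 3.1 show that $\kappa$ is bounded. Averaging over $\eta$ gives $\nu(\mathbb D)<\infty$, and therefore $f'\in L^2(\mathbb D)$.

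Moreover,
$$-r\,\partial_rG(r\eta,w)=\frac12\left(\frac{1-r^2|w|^2}{|1-\bar wr\eta|^2}+\frac{r^2-|w|^2}{|r\eta-w|^2}\right),$$
and the mean in $\eta$ of the modulus of this expression is at most $1$. Dominated convergence gives
$$-r\,\partial_ru(r\,\cdot)\to\kappa\quad\text{in }L^1(\partial\mathbb D).\tag{3.1}$$
Hence $u(r\,\cdot)/(1-r)\to\kappa$ in $L^1$, and
$$c\,u(0)\le\kappa\le C\quad\text{a.e.},\tag{3.2}$$
with $c$ independent of $f$.

### 3.2. The first variation

The field $W=\zeta f'$ is a Jacobi field, but we do not know that it is bounded. The next lemma provides a substitute.

**Lemma 3.2.** *There are $W_j\in\mathcal J$ such that $W_j\to W$ in $C^\infty_{\rm loc}(\mathbb D)$ and $d\rho(W_j)\to\kappa$ in $L^1(\partial\mathbb D)$.*

*Proof.* We work in the frame of §1.3. Put $W^r(\zeta)=W(r\zeta)$ and $h=1-r$. Then
$$E_r:=LW^r=(B(\zeta)-rB(r\zeta))\,W(r\zeta).$$
Both $B$ and $W$ are square integrable, so $E_r\to0$ in $L^1(\mathbb D)$; the convergence is also locally uniform. By (1.6),
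$$|E_r|\le C\delta^{-1/2}h^{-1/2}\ \text{ if }\delta\le h,\qquad |E_r|\le Ch\,\delta^{-2}\ \text{ if }\delta\ge h.$$
So $\int_0^1\|E_r(s\,\cdot)\|_{L^\infty(\partial\mathbb D)}\,ds$ is bounded. Hölder's inequality then gives $\int_0^1\|E_r(s\,\cdot)\|_{L^4(\partial\mathbb D)}\,ds\to0$.

Write $TE_r$ as an integral in $s$ of Cauchy integrals over the circles $|w|=s$. The theorem of M. Riesz yields
$$\sup_{s\le1}\|TE_r(s\,\cdot)\|_{L^4(\partial\mathbb D)}\to0.$$
In particular, $B\,TE_r\to0$ in $\mathcal E$. The field
$$\widetilde W^r=W^r-TE_r+\mathcal R(B\,TE_r)$$
belongs to $\mathcal J$, and $\widetilde W^r-W^r\to0$ in $L^4(\mathbb D)$ and in $L^4(\partial\mathbb D)$. Interior estimates give $\widetilde W^r\to W$ in $C^\infty_{\rm loc}$.

The components of $d\rho$ in our frame are of class $C^{1/2}$ on $\overline{\mathbb D}$. Hence, for $\eta\in\partial\mathbb D$,
$$d\rho(W^r)(\eta)=-r\,\partial_ru(r\eta)+O\big(h^{1/2}|W(r\eta)|\big).$$
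Since $W\in L^2(\mathbb D)$, the error tends to zero in $L^2(\partial\mathbb D)$ along some sequence $r_j\to1$. Now use (3.1). $\square$

For a real function $\psi\in L^1(\partial\mathbb D)$ and for $X\in\mathcal J$, put
$$Y[\psi](\zeta)=\frac{\zeta}{2\pi}\int_0^{2\pi}\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,\psi(e^{i\theta})\,d\theta,\qquad Y_X=Y[d\rho(X)/\kappa].$$
We regard these as holomorphic vector fields on $\mathbb D$. For $a\ne b$, let $\dot p_Y(a,b)$ be the derivative of $p(a+\varepsilon Y(a),b+\varepsilon Y(b))$ at $\varepsilon=0$.

Reparametrization by Schwarz integrals is classical in this context; compare [Le, Po, Pa] and, for almost complex discs that are regular up to the boundary, [GJ, Ku]. Lemma 3.2 allows us to use it without that regularity.

**Proposition 3.3.** *Let $X\in\mathcal J$. The following hold as $\varepsilon\downarrow0$.*

1. *If $a\neq b$, and $x(\varepsilon)$, $y(\varepsilon)$ are smooth curves issuing from $f(a)$, $f(b)$ with velocities $X(a)$, $X(b)$, then*
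$$\ell(x(\varepsilon),y(\varepsilon))\le p(a,b)+\varepsilon\,\dot p_{Y_X}(a,b)+o(\varepsilon).$$
2. *If $(x(\varepsilon),v(\varepsilon))$ is a smooth curve in $TD$ issuing from $(f(0),f'(0))$, whose velocity is given by the 1-jet of $X$ at $0$, then*
$$F(x(\varepsilon),v(\varepsilon))\le1+\varepsilon\operatorname{Re}Y_X'(0)+o(\varepsilon).$$

*Proof.* Let $\Sigma=\{a,b\}$ in case (1) and $\Sigma=\{0\}$ in case (2). By Lemma 1.2 we may add to $W_j$ elements of $\mathcal J$ tending to zero, so that $W_j$ and $W$ have the same 1-jets on $\Sigma$.

Fix $t>\|d\rho(X)/\kappa\|_\infty$ and put $Z=X+tW_j$. The fields $Z-tW$ and $X$ have the same 1-jets on $\Sigma$. By §1.3, there is a smooth family of discs $f_\varepsilon$, with $f_0=f$ and velocity $Z$, such that $\zeta\mapsto f_\varepsilon(e^{-t\varepsilon}\zeta)$ realizes the prescribed curves on $\Sigma$. Uniformly on $\overline{\mathbb D}$,
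$$\rho\circ f_\varepsilon=-u+\varepsilon\,d\rho(Z)+O(\varepsilon^2).$$

For $s$ close to $1$, let $u_s\le u$ be the Green potential of $\nu|_{s\mathbb D}$. It is smooth near $\partial\mathbb D$. Its inward normal derivative $\kappa_s$ is positive and continuous, and increases to $\kappa$ as $s\to1$. Choose a smooth $\psi>0$ with $\kappa_s\psi>d\rho(Z)$ on $\partial\mathbb D$, and put
$$\sigma_\varepsilon(\zeta)=\zeta\exp(-\varepsilon Y[\psi](\zeta)/\zeta).$$
This map sends $\overline{\mathbb D}$ into $\mathbb D$. On $\partial\mathbb D$, for small $\varepsilon>0$,
$$\rho\circ f_\varepsilon\circ\sigma_\varepsilon\le\varepsilon\,(d\rho(Z)-\kappa_s\psi)+o(\varepsilon)<0.$$
By the maximum principle, $f_\varepsilon\circ\sigma_\varepsilon$ is a disc in $D$.

Near $\Sigma$, the map $f_\varepsilon(e^{-t\varepsilon}\zeta)$ is the composition of this disc with
$$\sigma_\varepsilon^{-1}(e^{-t\varepsilon}\zeta)=\zeta+\varepsilon\,Y[\psi-t](\zeta)+O(\varepsilon^2).$$
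The definitions of $\ell$ and $F$ now give both inequalities, with $Y[\psi-t]$ in place of $Y_X$.

Let $s\to1$ and choose $\psi\to(d\rho(Z))^+/\kappa$ in $L^1$. Then let $j\to\infty$. By Lemma 3.2, (3.2) and the choice of $t$, the function $(d\rho(Z))^+/\kappa-t$ tends to $d\rho(X)/\kappa$ in $L^1$. This proves the proposition. $\square$

### 3.3. The dual map

Let $\mathcal K$ be the space of infinitesimal automorphisms $b+is\zeta-\bar b\zeta^2$ of $\mathbb D$, where $b\in\mathbb C$ and $s\in\mathbb R$. If $\dot p_Y(a_1,a_2)=0$, there is a unique element of $Y+\mathcal K$ which vanishes at $a_1$ and $a_2$.

*Proof of Theorem 0.2.* Apply Proposition 3.3(1) to constant curves and to $\pm X$. Since $f$ is geodesic, we get
$$X(a)=X(b)=0\quad\Longrightarrow\quad\dot p_{Y_X}(a,b)=0.\tag{3.3}$$

*Construction of $\alpha$.* Fix $a_1\ne a_2$. For $X\in\mathcal J$ vanishing at both points, let $\widehat Y_X$ be the element of $Y_X+\mathcal K$ which vanishes there. It depends real linearly on $X$.

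Suppose also that $X(b)=0$, where $b$ is not on the Poincaré line through $a_1$ and $a_2$. By (3.3), $\widehat Y_X(b)$ is orthogonal to both segments $[a_1,b]$ and $[a_2,b]$, so it is zero. Near any $b\ne a_1,a_2$, Lemma 1.2 provides a real frame consisting of fields in $\mathcal J$ which vanish at $a_1,a_2$. Hence there is a smooth field $\alpha$ of complex-valued real linear forms on $\mathbb D\setminus\{a_1,a_2\}$ such that
$$\alpha(X)=\widehat Y_X$$
for all such $X$. This identity holds first off the line, and then on it by continuity.

We may choose $X=(\zeta-b)w+O(|\zeta-b|^2)$ with $w$ arbitrary. Since $\alpha(X)$ is holomorphic, $\alpha(b)$ is complex linear. By (1.1),
$$0=\bar\partial(\alpha(X))=(\overline\nabla\alpha)(X)-\alpha(N(X,f')).$$
At each point the first term is complex linear in the value of $X$, and the second is antilinear. So both vanish. This gives $\overline\nabla\alpha=0$ and (c).

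Repeat the construction with two other points $a_3,a_4$. If $X$ vanishes at all four points, then $\widehat Y_X=\alpha(X)$ vanishes at all four, so the two normalizations agree. Such fields span the tangent space at every other point. Hence the two forms agree, and $\alpha$ is smooth on all of $\mathbb D$. Every $X\in\mathcal J$ is the sum of a field vanishing at $a_1,a_2$ and a field vanishing at $a_3,a_4$. Therefore
$$\alpha(X)-Y_X\in\mathcal K\qquad\text{for all }X\in\mathcal J.\tag{3.4}$$

*Normalization.* Apply Proposition 3.3(1) to $x(\varepsilon)=f(a+\varepsilon w)$ and $y(\varepsilon)=f(b)$, with $w\in\mathbb C$. If $dp$ is the differential of $p(\cdot,b)$ at $a$, then (3.4) gives
$$dp(w)\le dp\big(w\,\alpha(f')(a)\big)$$
for every $w$. Thus $\alpha(f')=1$, which completes (a).

*Boundary values.* By (3.4), $\operatorname{Re}(\alpha(X)/\zeta)$ differs from the Poisson integral of $d\rho(X)/\kappa$ by a function which tends to zero at $\partial\mathbb D$. By Lemma 1.2, elements of $\mathcal J$ give a real frame near each boundary point. Hence $\alpha$ is bounded and has radial limits $\zeta\vartheta/\kappa$ almost everywhere.

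Near a given boundary point, take $X\in\mathcal J$ with $\vartheta(X)\ne0$. Let $H$ be holomorphic in $\mathbb D$ and Hölder continuous on $\overline{\mathbb D}$, with $\operatorname{Im}H=\arg\vartheta(X)$ on an arc around that point. The function $e^{-H}\alpha(X)/\zeta$ is bounded and holomorphic near the arc and has real boundary values there. It extends across the arc by reflection. So $1/\kappa$ agrees almost everywhere with a Hölder continuous function $\mu$, which is positive by (3.2). By Privalov's theorem every $Y_X$ is continuous on $\overline{\mathbb D}$. Hence so is $\alpha$, and (b) holds. $\square$

We also need an estimate which is uniform over all geodesic discs.

**Lemma 3.4.** *There is a constant $C$, independent of $f$, such that $|\alpha(\zeta)(w)|\le C\|w\|$ for $|\zeta|\le\frac12$.*

*Proof.* All constants in this proof are independent of $f$. Put $u_0=u(0)$. By Lemma 3.1, the potential $U$ is uniformly bounded, vanishes on $\partial\mathbb D$, and is at most $Cu_0$ on $\frac12\overline{\mathbb D}$.

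The curvature of $\nabla$ along $f$ is $O(|f'|^2)$, and $\alpha$ is holomorphic. Hence $\log|\alpha|-CU$ is subharmonic. By (b) and (3.2),
$$|\alpha|\le C/u_0\quad\text{on }\mathbb D.$$
Let $\Delta^\nabla=\nabla_1^2+\nabla_2^2$. Holomorphy also gives $|\Delta^\nabla\alpha|\le C|f'|^2|\alpha|$, so $\Delta|\alpha|^2\ge2|\nabla\alpha|^2-C|f'|^2|\alpha|^2$. By Green's formula,
$$\int G(\zeta,w)\,|\nabla\alpha(w)|^2dA(w)\le C/u_0^2.$$

The section $\omega=\alpha\wedge\vartheta$ along $f$ vanishes on $\partial\mathbb D$. By (1.2), $\Delta^\nabla(\vartheta\circ f)=O(|f'|^2)$, and thus
$$|\Delta^\nabla\omega|\le C\big(|f'|^2|\alpha|+|f'|\,|\nabla\alpha|\big).$$
Kato's inequality $\Delta|\omega|\ge-|\Delta^\nabla\omega|$ and the Cauchy–Schwarz inequality give, for $|\zeta|\le\frac12$,
$$|\omega(\zeta)|\le C\big(U(\zeta)+U(\zeta)^{1/2}\big)/u_0\le Cu_0^{-1/2}.$$

If $u_0$ is small, then $|\vartheta|\ge c$ at $f(\zeta)$. We can then write $\alpha=a\vartheta+\beta$, with $|a|\le C/u_0$ and $|\beta|\le Cu_0^{-1/2}$. Since $u(\zeta)$ is comparable to $u_0$, this is the required estimate. If $u_0$ is bounded below, the bound $|\alpha|\le C/u_0$ suffices. $\square$

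## 4. Proof of the Main Theorem

Assume that any two points of $D$ lie on a geodesic disc. Then $\ell(x,y)>0$ for $x\ne y$. So $D$ contains no entire curve, and the results of §§2–3 apply.

**Proposition 4.1.** *In good charts, $F$ is uniformly Lipschitz on bounded sets of tangent vectors. For all $x\in D$ and $w\in T_xM$, the real linear maps $\exp(sN(\cdot,w))$, $s\in\mathbb R$, preserve $F(x,\cdot)$.*

*Proof.* Fix $(x,v)$ with $F(x,v)=1$. Take geodesic discs centered at $x$ through points which tend to $x$ in the direction $v$. After rotations, a subsequence converges to a disc $f$. It is geodesic because $\ell$ is upper semicontinuous. By Lemma 3.1(1), $f'(0)=v$.

Elements $Y$ of $\mathcal K$ satisfy $\operatorname{Re}Y'(0)=0$. So Proposition 3.3(2) and (3.4) show that, along any smooth curve in $TD$ issuing from $(x,v)$, the upper right derivative of $F$ is at most
$$\operatorname{Re}\,(\alpha(X))'(0).\tag{4.1}$$
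Here $X$ is a Jacobi field whose 1-jet at $0$ is the velocity of the curve. The expression (4.1) depends only on this jet, so $X$ need only be defined near $0$.

In a good chart centered at $x$, the disc $f$ has uniformly bounded derivatives on a fixed neighborhood of $0$. By the contraction argument in Lemma 1.2, every 1-jet of norm at most $1$ comes from a uniformly bounded Jacobi field $X$ on a fixed smaller disc. The function $\alpha(X)$ is holomorphic by Theorem 0.2 and uniformly bounded by Lemma 3.4. Cauchy's estimate bounds (4.1) uniformly. Since $F$ is continuous and homogeneous, the Lipschitz estimate follows.

For the curve $(x,\exp(sN(\cdot,w))v)$, the expression (4.1) equals $\operatorname{Re}\alpha(N(v,w))$, which is zero by (c). By homogeneity this holds at every point of the curve. Hence $F$ is nonincreasing along it. Replacing $w$ by $-w$ shows that $F$ is constant along it. $\square$

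We shall use the following observation twice. Suppose that all the maps $N(\cdot,w)$ are skew-symmetric for the real part of a Hermitian product $g$. Replacing $w$ by $iw$ gives $g(N(v,w),v)=0$. Therefore
$$\Psi(v_1,v_2,v_3)=g(N(v_1,v_2),v_3)\quad\text{is alternating.}\tag{4.2}$$

The next lemma is modelled on the use of the Bianchi identity in nearly Kähler geometry; see [Na].

**Lemma 4.2.** *Let $\nabla^D$ be the canonical connection of $\|\cdot\|$. Then $\|\overline\nabla{}^D_vN\|\le C\|v\|\,\|N\|$ on $D$.*

*Proof.* On real covectors at $x$, consider the quadratic form given by the average of $\xi(v)^2$ over the set $\{v:F(x,v)\le1\}$. Its dual is, up to a constant, the Binet–Legendre metric of $F$ [MT]. No convexity of $F$ is needed in this definition.

This metric is invariant under every real linear map which preserves $F(x,\cdot)$. In particular it is invariant under $J$, so it is the real part of a Hermitian metric $g$. In polar coordinates the average is expressed by integrals of powers of $F$ over the unit sphere. By Lemma 2.1 and Proposition 4.1, $g$ is uniformly Lipschitz and uniformly equivalent to the Euclidean metric in good charts, and (4.2) holds.

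At almost every point of a good chart, the tensor $S=\frac12(\partial_{v_0}\Psi+i\,\partial_{Jv_0}\Psi)$ is defined and is alternating in its last three arguments. Moreover,
$$S(v_0;v_1,v_2,v_3)=g\big((\bar\partial_{v_0}N)(v_1,v_2),v_3\big)+O(|N|).$$
By (1.3) and Lemma 1.1, $|\bar\partial N|\le C|N|$ almost everywhere. Since $N$ is smooth, this holds everywhere. The Christoffel symbols of $\nabla^D$ are bounded in good charts, and the lemma follows. $\square$

**Lemma 4.3.** *The tensor $N$ vanishes to infinite order at every point of $\Gamma$.*

*Proof.* Fix $q\in\Gamma$. Put $N_t=\phi_t^*N$ and $F_t=\phi_t^*F$. On compact subsets of $\Omega$, the metrics $F_t$ are uniformly equivalent to the Euclidean metric. By Proposition 4.1, the groups $\exp(sN_t(\cdot,w))$ are uniformly bounded there. The same is then true for the Nijenhuis tensor $N^0$ of $J^0$.

The components of $N^0$ are a nonzero constant times $A_{\bar j\bar k}$. It takes values in the $z^n$ direction and vanishes when one argument is in that direction. So $N^0(\cdot,w)$ is nilpotent. Since it generates a bounded group, it is zero. Therefore $A=0$ and $J_t\to J_{\rm st}$. By Lemma 2.1, $F_t$ converges to the Kobayashi metric of $\Omega$. As $\Omega$ is biholomorphic to the ball, the limit is the norm of a Kähler metric $g$ with potential $-\log(-\rho^0)$, up to a constant factor.

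Suppose that the Taylor series of $N$ at $q$ is not zero. Then, for some $k\ge1$,
$$N_t=t^k\widetilde N+O(t^{k+1})\quad\text{in }C^\infty_{\rm loc},$$
where $\widetilde N\ne0$ has polynomial coefficients and is antilinear for $J_{\rm st}$. Apply (1.3) to $J_t$, divide by $t^k$, and use $dJ_t\to0$. This gives
$$\mathfrak S\,(\bar\partial_{v_0}\widetilde N)(v_1,v_2)=0.$$
Apply Proposition 4.1 with $t^{-k}w$ in place of $w$ and pass to the limit. We find that $\widetilde N$ satisfies (4.2) with respect to $g$.

The Christoffel symbols of the Kähler connection $\nabla^g$ are complex bilinear and symmetric. Hence we may replace $\bar\partial$ by $\overline\nabla{}^g$ in the cyclic sum. Lemma 1.1 now gives $\overline\nabla{}^g\widetilde N=0$. In other words, the functions
$$\pi^{abl}=g^{a\bar j}g^{b\bar m}\,\widetilde N^l_{\bar j\bar m}$$
are holomorphic on $\Omega$.

The inverse of $g$ is $O(|\rho^0|)$ near each point of $\partial\Omega$, and $\widetilde N$ is polynomial. So $\pi^{abl}$ tends to zero at $\partial\Omega$. The maximum principle on the balls $\Omega\cap\{z^n=\text{const}\}$ gives $\pi^{abl}=0$. This contradicts $\widetilde N\ne0$. $\square$

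*Proof of Theorem 0.1.* Let $x\in D$, and let $f$ be a geodesic disc through $x$. Consider $s=N\circ f$ as a section of the pulled-back bundle of vector-valued $(0,2)$-forms, with the metric and connection induced by $\|\cdot\|$ and $\nabla^D$.

We have $\|f'\|\le C\lambda$, and the curvature of $\nabla^D$ is bounded. Hence $|\Theta|\le C\lambda^2$ and, by Lemma 4.2,
$$\|\overline\nabla s\|\le C\lambda\|s\|.$$
By Lemma 3.1, $|\rho\circ f|$ is comparable to $\delta$. Lemma 4.3 therefore gives $\|s\|=O(\delta^k)$ for every $k$.

Apply (1.4) to cutoffs of $s$, with $\varphi=\tau\log\lambda$, for which $\frac14\Delta\varphi=\tau\lambda^2$. The errors due to the cutoffs tend to zero, and we obtain
$$(\tau-C)\int\|s\|^2\lambda^{\tau+2}\le C\int\|s\|^2\lambda^{\tau+2}<\infty,$$
with $C$ independent of $\tau$. For large $\tau$ this forces $s=0$. Thus $N(x)=0$. Since $x$ was arbitrary, $J$ is integrable on $D$. $\square$

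*Proof of Corollary 0.3.* (1) Suppose that $\log\tanh\ell(x,\cdot)$ is plurisubharmonic for every $x$. By Lemmas 2.1 and 2.2, any two distinct points are of the form $f(a),f(b)$, for a disc $f$ with $\ell(f(a),f(b))=p(a,b)$. The function
$$\zeta\mapsto\log\tanh\ell(f(a),f(\zeta))-\log\tanh p(a,\zeta)$$
is subharmonic and nonpositive on $\mathbb D\setminus\{a\}$, and it vanishes at $b$. So it vanishes identically, and $f$ is extremal for every pair $(a,\zeta)$. Repeating the argument with the pole $f(\zeta)$ shows that $f$ is geodesic. By Theorem 0.1, $J$ is integrable, contrary to the hypothesis.

If $G_D=\log\tanh\ell$, then $\log\tanh\ell(x,\cdot)$ is an upper semicontinuous supremum of plurisubharmonic functions. It is therefore plurisubharmonic, which proves the last assertion of (1).

(2) For $J$ close to $J_{\rm st}$, the domain is strongly pseudoconvex and $|z|^2$ is strictly plurisubharmonic, so there are no entire curves. By Theorem 0.1 and part (1), each of the last two conditions implies integrability.

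Conversely, Hamilton's theorem [Ha] states that an integrable structure on $\overline D$ sufficiently close to $J_{\rm st}$ is induced by an embedding into $\mathbb C^n$ close to the identity. Its image is strongly convex. By Lempert's theorem [Le], any two points of the image lie on a complex geodesic, and its Green function is $\log\tanh\ell$.

(3) Let $(\omega_{jk})$ be an invertible skew-symmetric matrix, and put $E=\sum z^l\,\partial/\partial z^l$. Let $J_\varepsilon$ be the structure whose $(0,1)$ bundle is spanned by
$$\bar Z_k=\frac{\partial}{\partial\bar z^k}+\varepsilon\sum_j\omega_{jk}\bar z^jE,\qquad 1\le k\le n.$$
Then $[\bar Z_j,\bar Z_k]=2\varepsilon\,\omega_{jk}E$. For small $\varepsilon\ne0$, the 2-form $\vartheta\circ N$ is therefore nondegenerate at every point of the unit sphere. This property persists under $C^1$-small changes of the structure.

Along a geodesic disc, Theorem 0.2 shows that $\alpha\circ N$ has the nonzero vector $f'$ in its kernel. By continuity and (b), $\vartheta\circ N$ would be degenerate along $f(\partial\mathbb D)$. Hence there is no geodesic disc. $\square$
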